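\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Op}{\mathbf{O}_p}

\begin{document}

\title[Sylow branching coefficients in blocks]{Sylow branching coefficients in blocks and a short proof of a conjecture of Malle and Navarro}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giannelli, Law, Long and Vallejo showed that a Sylow $p$-subgroup $P$ of a finite group $G$ is normal exactly when no irreducible character of degree divisible by $p$ occurs in $(\one_P)^G$ with multiplicity coprime to $p$. We give a short proof of their theorem, including its version for zeros of characters. The main step is an elementary identity, which shows that every $p$-block of every finite group contains a height zero character whose multiplicity is coprime to $p$. No symmetric functions and no computer calculations of permutation characters are needed.
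\end{abstract}

\maketitle

\section{Introduction}

\noindent Character degrees can detect whether a Sylow $p$-subgroup $P$ of a finite group $G$ is normal. By the It\^o--Michler theorem, $P$ is both normal and abelian precisely when $p$ divides no irreducible character degree of $G$. Malle and Navarro \cite{MN12} found that normality alone is detected by the degrees of the irreducible constituents of $(\one_P)^G$, and they conjectured that the constituents of multiplicity coprime to $p$ already suffice. Giannelli, Law, Long and Vallejo \cite{GLLV} proved the conjecture in the following form.

\begin{thmA}
For a finite group $G$, a prime $p$ and $P\in\Syl_p(G)$, the conditions below are equivalent.
\begin{enumerate}
\item[{\rm (i)}] $P\trianglelefteq G$.
\item[{\rm (ii)}] If $\chi\in\Irr(G)$ and $p\nmid[\chi_P,\one_P]$, then $p\nmid\chi(1)$.
\item[{\rm (iii)}] If $\chi\in\Irr(G)$ and $p\nmid[\chi_P,\one_P]$, then $\chi(x)\neq0$ for all $x\in P$.
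\end{enumerate}
\end{thmA}

The work in \cite{GLLV} lies in the simple groups with no character of $p$-defect zero. For alternating groups, the authors build virtual characters by adding hooks to partitions, evaluate them using symmetric functions, and prove a separate theorem on zeros of characters. For ten sporadic groups, they decompose $(\one_P)^G$ by computer. We know of no proof that avoids these two steps. The recent article of Dolfi, Tiep and Zeng \cite{DTZ}, which sharpens Theorem A for $p=2$, quotes the first and relies on calculations like the second.

Our purpose is to replace both steps by one general fact. For symmetric and alternating groups it is \cite[Theorem B]{GLLV}. We have not found it stated for arbitrary groups.

\begin{thmB}
Let $G$ be any finite group and let $P\in\Syl_p(G)$. Every $p$-block of $G$ contains an irreducible character $\chi$ of height zero with $p\nmid[\chi_P,\one_P]$.
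\end{thmB}

The proof takes a few lines. We pair $(\one_P)^G$ with a character of the block, summing over the $p$-regular elements only, so that just the identity contributes. The integers that arise are classical: they go back to Brauer and Feit \cite{BF}. Theorem B is also closely related to Brauer's formula for the $p$-part of the dimension of a block, which we shall not need.

The characters of a block vanish on the $p$-elements outside its defect groups. Hence one block with a suitably small defect group supplies both the multiplicity and the zero that Theorem A requires. This settles every simple group except ${\rm M}_{22}$ and ${\rm M}_{24}$ at $p=2$, and for each of these we use one linear relation between rows of the character table. Like the original proof, ours depends on the classification of finite simple groups. The facts used are stated where they are needed, and no result of \cite{GLLV}, \cite{MN12} or \cite{DTZ} is assumed.

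Section~\ref{sec:red} derives Theorem A from a statement about simple groups. Section~\ref{sec:blocks} proves Theorem B and then that statement.

\section{A reduction to simple groups}\label{sec:red}

\noindent Our notation is that of \cite{Isa06} and \cite{Nav98}. All groups are finite and $p$ is a fixed prime. For $\chi\in\Irr(G)$ and $P\in\Syl_p(G)$, the \emph{trivial Sylow branching coefficient} of $\chi$ is
\[ m(\chi)=[\chi_P,\one_P]=\frac1{|P|}\sum_{x\in P}\chi(x). \]
It does not depend on the choice of $P$. We write
\[ \pi_G=(\one_P)^G=\sum_{\chi\in\Irr(G)}m(\chi)\chi. \]

The plan of the reduction comes from \cite{MN12} and \cite{GLLV}. As in \cite[Theorem 3.1]{DTZ}, we ask for a zero that is preserved by automorphisms, rather than for an invariant character. The following theorem is proved in Section~\ref{sec:blocks}.

\begin{thm}\label{thm:simple}
Let $S$ be a non-abelian simple group whose order is divisible by $p$. Then there are $\eta\in\Irr(S)$ and a $p$-element $y\in S$ such that $p\nmid m(\eta)$ and $\eta(y^\alpha)=0$ for all $\alpha\in\Aut(S)$.
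\end{thm}

Our first lemma passes from an arbitrary normal subgroup to the whole group. It takes the place of \cite[Lemma 2.4]{GLLV}.

\begin{lem}\label{lem:lift}
Let $K\trianglelefteq G$ and $x\in K$. Suppose that $\theta\in\Irr(K)$ vanishes on the conjugacy class $x^G$ and that $p\nmid m(\theta)$. Then some $\chi\in\Irr(G)$ satisfies $p\nmid m(\chi)$ and $\chi(x)=0$.
\end{lem}

\begin{proof}
Let $P\in\Syl_p(G)$. The group $K$ has $|G:PK|$ orbits on the cosets of $P$, and its point stabilisers are Sylow $p$-subgroups of $K$. Thus $(\pi_G)_K=|G:PK|\,\pi_K$. Taking the inner product with $\theta$ gives
\begin{equation}\label{eq:lift}
\sum_{\chi\in\Irr(G)}m(\chi)[\chi_K,\theta]=|G:PK|\,m(\theta).
\end{equation}
The right-hand side is coprime to $p$, so some $\chi$ lying over $\theta$ has $p\nmid m(\chi)$. By Clifford's theorem $\chi_K$ is a sum of $G$-conjugates of $\theta$, and each of these vanishes at $x$.
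\end{proof}

The second lemma is a special case of a result of Dolfi, Pacifici, Sanus and Spiga \cite[Lemma 2.8]{DPSS}, which is also used in \cite{GLLV}. We include a proof for completeness.

\begin{lem}\label{lem:orbit}
Let an elementary abelian $p$-group $Q$ act faithfully on a characteristically simple group $N$ of order coprime to $p$. Then some $\lambda\in\Irr(N)$ has trivial stabiliser in $Q$.
\end{lem}

\begin{proof}
If $N$ is abelian, use Maschke's theorem to write $\Irr(N)=V_1\times\dots\times V_r$ with each $V_i$ an irreducible $Q$-module, and choose $1\ne\lambda_i\in V_i$. An element $a\in Q$ fixing $\lambda=\lambda_1\cdots\lambda_r$ fixes every $\lambda_i$. As $Q$ is abelian, $a$ then fixes all their $Q$-conjugates. These generate $\Irr(N)$, so $a=1$.

Otherwise, let $S_1,\dots,S_r$ represent the $Q$-orbits on the simple factors of $N$, and let $Q_i\le\Aut(S_i)$ be the group induced by $\mathbf N_Q(S_i)$. A $p$-group of automorphisms of a non-abelian simple $p'$-group is cyclic \cite[Theorem 7.1.2]{GLS}, so $|Q_i|\le p$. If $Q_i$ fixes every irreducible character of $S_i$, then it fixes every conjugacy class, and so it fixes an element in each class. The conjugates of $\mathbf C_{S_i}(Q_i)$ then cover $S_i$, which forces $Q_i=1$. Hence in all cases some non-trivial $\lambda_i\in\Irr(S_i)$ has trivial stabiliser in $Q_i$.

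Let $\lambda\in\Irr(N)$ have component $\lambda_i$ on $S_i$ for each $i$, and trivial component on all the other factors. An element $a\in Q$ fixing $\lambda$ normalises each $S_i$ and fixes $\lambda_i$, so it centralises $S_i$. As $Q$ is abelian, $a$ centralises all $Q$-conjugates of the $S_i$, and again $a=1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
(i) $\Rightarrow$ (ii): If $m(\chi)\neq0$, then $P\le\ker\chi$ by Clifford's theorem, so $\chi(1)$ divides $|G:P|$.

(ii) $\Rightarrow$ (iii): Fix a maximal ideal containing $p$ in the ring of algebraic integers. Modulo this ideal, every root of unity of $p$-power order is congruent to $1$, so $\chi(x)\equiv\chi(1)$ for $x\in P$. Thus $\chi(x)=0$ implies $p\mid\chi(1)$.

(iii) $\Rightarrow$ (i): Take a counterexample $G$ of least order, so that $P>1$. If $1<M\trianglelefteq G$ and $\chi\in\Irr(G/M)$, then $\chi$ has the same average over $P$ as over $PM/M$. Hence $G/M$ satisfies (iii), and $PM\trianglelefteq G$ by minimality. In particular $\Op(G)=1$.

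By Lemma~\ref{lem:lift}, we reach a contradiction once we find $K\trianglelefteq G$, a $p$-element $x\in K$, and $\theta\in\Irr(K)$ vanishing on $x^G$ with $p\nmid m(\theta)$. Let $N$ be a minimal normal subgroup of $G$.

\smallskip
\noindent\textbf{Case 1:} $p$ divides $|N|$. Since $\Op(G)=1$, we have $N=S^r$ for a non-abelian simple group $S$. With $\eta$ and $y$ as in Theorem~\ref{thm:simple}, put
\[ K=N,\qquad \theta=\eta\times\dots\times\eta,\qquad x=(y,1,\dots,1). \]
Then $m(\theta)=m(\eta)^r$ is coprime to $p$. Every $G$-conjugate of $x$ has a coordinate of the form $y^\alpha$ with $\alpha\in\Aut(S)$, so $\theta$ vanishes on $x^G$.

\smallskip
\noindent\textbf{Case 2:} $p$ does not divide $|N|$. Put $Q=\Omega_1(\mathbf Z(P))>1$ and $K=NQ$. As $K/N$ is characteristic in $PN/N$, we have $K\trianglelefteq G$. Moreover $\mathbf C_Q(N)\le\Op(K)\le\Op(G)=1$. Lemma~\ref{lem:orbit} therefore gives $\lambda\in\Irr(N)$ whose stabiliser in $K$ is $N$. The character $\theta=\lambda^K$ is irreducible and vanishes outside $N$. It follows that $m(\theta)=\theta(1)/|Q|=\lambda(1)$ is coprime to $p$, and we may take any $1\neq x\in Q$.
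\end{proof}

\section{Sylow branching coefficients in blocks}\label{sec:blocks}

\noindent We now prove Theorem B and deduce Theorem~\ref{thm:simple} from it.

\subsection{Preliminaries}
Blocks are always $p$-blocks, and $G^0$ denotes the set of $p$-regular elements of $G$. The height zero characters of a block are those whose degree has the smallest $p$-part in that block. We use three standard facts.
\begin{enumerate}
\item[(a)] If $\chi,\psi\in\Irr(G)$ lie in different blocks, then $\sum_{g\in G^0}\chi(g)\psi(g^{-1})=0$ \cite[Theorem 3.19]{Nav98}.
\item[(b)] If a $p$-element $y$ lies in no defect group of a block $B$, then $\chi(y)=0$ for all $\chi\in\Irr(B)$ \cite[Corollary 5.9]{Nav98}.
\item[(c)] If $B$ covers a block $b$ of a normal subgroup, then each defect group of $b$ is contained in a defect group of $B$ \cite[Theorem 9.26]{Nav98}.
\end{enumerate}

\subsection{Characters of height zero}

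\begin{proof}[Proof of Theorem B]
Fix a character $\psi$ of height zero in the given block $B$. For $\chi\in\Irr(G)$ put
\[ s_\chi=\sum_{g\in G^0}\chi(g)\psi(g^{-1}). \]
This number is rational, because $g\mapsto g^k$ permutes $G^0$ whenever $k$ is coprime to $|G|$. Recall that $|g^G|\chi(g)/\chi(1)$ is an algebraic integer for all $g\in G$ \cite[Theorem 3.7]{Isa06}, and likewise for $\psi$. Grouping the sum by conjugacy classes, we see that $s_\chi/\chi(1)$ and $s_\chi/\psi(1)$ are both integers.

The character $\pi_G$ vanishes on $G^0\setminus\{1\}$, so
\begin{equation}\label{eq:key}
\sum_{\chi\in\Irr(G)}m(\chi)\,\frac{s_\chi}{\psi(1)}
=\frac1{\psi(1)}\sum_{g\in G^0}\pi_G(g)\psi(g^{-1})=|G:P|.
\end{equation}
Hence there is a $\chi$ for which both $m(\chi)$ and $s_\chi/\psi(1)$ are coprime to $p$. As $s_\chi\ne0$, fact (a) places $\chi$ in $B$. As $\chi(1)$ divides $s_\chi$, we have $\chi(1)_p\le(s_\chi)_p=\psi(1)_p$, so $\chi$ has height zero.
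\end{proof}

Combining Theorem B with fact (b) gives the criterion that we shall apply.

\begin{cor}\label{cor:crit}
Suppose that $S$ has a block $b$ and a $p$-element $y$ such that no $\Aut(S)$-conjugate of $y$ lies in a defect group of $b$. Then the conclusion of Theorem~\ref{thm:simple} holds for $S$. In particular, it holds if $S$ has a $p$-element whose order exceeds the exponent of a defect group of some block.\qed
\end{cor}

\subsection{Alternating groups}
By \cite[6.1.21 and Section 6.2]{JK}, every $p$-core partition $\gamma$ with $|\gamma|\le n$ and $|\gamma|\equiv n\pmod p$ labels a block of $\fS_n$. Its defect groups are the conjugates of a Sylow $p$-subgroup of $\fS_{n-|\gamma|}$.

\begin{lem}\label{lem:alt}
Theorem~\ref{thm:simple} holds for $S=\fA_n$ with $n\ge5$.
\end{lem}

\begin{proof}
The group $\fA_6$ has irreducible characters of degrees $8$, $9$ and $5$, which have defect zero for $p=2$, $3$ and $5$ respectively. By Corollary~\ref{cor:crit} we may therefore assume that $n\ne6$, so that $\Aut(\fA_n)=\fS_n$.

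Write $n=kp+r$ with $k\geq1$ and $0\le r<p$. Let $y$ be a product of $k$ disjoint $p$-cycles. If $p=2$ and $k$ is odd, replace two of these transpositions by a $4$-cycle on the same points. Then $y$ is a $p$-element of $\fA_n$ with exactly $r$ fixed points. Put
\[ \gamma=\begin{cases}
(p,1^r)&\text{if } r>0,\\
(p-2,2)&\text{if } r=0 \text{ and } p\ge5,\\
(4,2)&\text{if } r=0 \text{ and } p=3,\\
(3,2,1)&\text{if } r=0 \text{ and } p=2.
\end{cases} \]
In each case no hook length of $\gamma$ is divisible by $p$, and we have $r<|\gamma|\le n$ and $|\gamma|\equiv n\pmod p$. Let $b$ be a block of $\fA_n$ covered by the block of $\fS_n$ labelled by $\gamma$. By fact (c), every element of a defect group of $b$ fixes at least $|\gamma|>r$ points. No $\fS_n$-conjugate of $y$ does so, and Corollary~\ref{cor:crit} applies.
\end{proof}

\subsection{The remaining simple groups}
Two groups need a direct argument.

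\begin{lem}\label{lem:mathieu}
Theorem~\ref{thm:simple} holds for $p=2$ and $S\in\{{\rm M}_{22},{\rm M}_{24}\}$.
\end{lem}

\begin{proof}
The tables below give the values of some irreducible characters on all classes of $2$-elements \cite{Atlas}. Characters are indexed by their degrees; when there are two of the stated degree, either may be taken.
{\small
\[
\begin{array}{l|rrrrr}
{\rm M}_{22}&1A&2A&4A&4B&8A\\ \hline
\chi_{45}&45&-3&1&1&-1\\
\chi_{210}&210&2&-2&-2&0
\end{array}
\]
\[
\begin{array}{l|rrrrrrr}
{\rm M}_{24}&1A&2A&2B&4A&4B&4C&8A\\ \hline
\chi_{252}&252&28&12&4&4&0&0\\
\chi_{770}&770&-14&10&2&-2&-2&0\\
\chi_{990}&990&-18&-10&6&2&-2&0\\
\chi_{3312}&3312&48&16&0&0&0&0\\
\chi_{3520}&3520&64&0&0&0&0&0
\end{array}
\]}%
Let $P\in\Syl_2(S)$ and let $\rho$ be its regular character. We take $y$ of order $8$. It suffices to find $\eta$ with $m(\eta)$ odd that vanishes on $8A$, the only class of elements of that order.

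For ${\rm M}_{22}$ we have $|P|=2^7$ and $(\one_S+\chi_{45}+\chi_{210})_P=2\rho$. Hence $m(\chi_{45})+m(\chi_{210})=1$. The subgroup $2^4{:}\fA_6$ of ${\rm M}_{22}$ shows that $P$ contains an elementary abelian group $E$ of order $16$, and
\[ m(\chi_{45})\le[(\chi_{45})_E,\one_E]=(45-15\cdot3)/16=0. \]
So $m(\chi_{210})=1$, and we take $\eta=\chi_{210}$.

For ${\rm M}_{24}$ we have $|P|=2^{10}$ and
\[ (2\chi_{3312}+\chi_{990}-\chi_{252}-\chi_{770}-\chi_{3520})_P=3\rho. \]
Since $[3\rho,\one_P]=3$ is odd, one of these five characters has odd coefficient $m$. All five vanish on $8A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By Lemma~\ref{lem:alt} we may assume that $S$ is not alternating, and by Corollary~\ref{cor:crit} that $S$ has no block of defect zero. The theorems of Michler \cite{Mic86} and Willems \cite{Wil88} on groups of Lie type, together with the character tables of the sporadic groups, leave only the following cases (see \cite[Corollary 2]{GO96}).

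\smallskip
\noindent\textbf{(i) $p=2$} and $S$ is one of ${\rm M}_{12}$, ${\rm M}_{22}$, ${\rm M}_{24}$, ${\rm J}_2$, ${\rm HS}$, ${\rm Ru}$, ${\rm Suz}$, ${\rm Co}_1$, ${\rm Co}_3$, ${\rm B}$. Lemma~\ref{lem:mathieu} covers ${\rm M}_{22}$ and ${\rm M}_{24}$. By Landrock \cite{Lan78}, each of the other groups has a block whose defect group has exponent at most $4$. This defect group is $C_2^2$ for ${\rm M}_{12}$, ${\rm J}_2$, ${\rm HS}$ and ${\rm Ru}$, dihedral of order $8$ for ${\rm Suz}$, ${\rm Co}_1$ and ${\rm B}$, and $C_2^3$ for ${\rm Co}_3$. All these simple groups have elements of order $8$ \cite{Atlas}, so Corollary~\ref{cor:crit} applies.

\smallskip
\noindent\textbf{(ii) $p=3$} and $S$ is ${\rm Suz}$ or ${\rm Co}_3$. Here $|S|_3=3^7$, and $S$ has an irreducible character of degree $3^6\cdot26$ or $3^6\cdot125$ respectively \cite{Atlas}. By Brauer \cite{Bra41}, an irreducible character whose degree has $p$-part $|S|_p/p$ lies in a block of defect one. Both groups have elements of order $9$ \cite{Atlas}, so Corollary~\ref{cor:crit} applies again.
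\end{proof}

\begin{rem}
The same proof gives \cite[Theorem C]{DTZ}: for $p=2$, it is enough to impose (ii) or (iii) on the $2$-rational characters. Indeed, the group $\operatorname{Gal}(\mathbb Q_{|G|}/\mathbb Q_{|G|_{2'}})$ is a $2$-group. The summands in \eqref{eq:key} are constant on its orbits in $\Irr(G)$, and so are those in \eqref{eq:lift} when $\theta$ is $2$-rational. In both sums, an odd summand therefore occurs at a $2$-rational $\chi$. The characters in Lemma~\ref{lem:mathieu}, and the character $\lambda^K$ in Case 2 of the proof of Theorem A, are already $2$-rational.
\end{rem}

\end{document}
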